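\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\sF}{\mathcal F}
\newcommand{\hol}{\mathcal O}
\newcommand{\one}{\mathbf 1}
\newcommand{\CK}{C_{\mathrm{Kum}}}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title[Nodal quartics and Kummer surfaces]{Varieties of nodal quartics, binary codes and degeneration to Kummer surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Catanese proved that the components of the varieties of nodal quartic surfaces in $\PP^3$ correspond to the $34$ shortenings of the extended Kummer code, and that shortening describes their incidences. We give a short proof. We show that two quartics with the same code can be degenerated, one node at a time, so that their codes stay equal. This reduces the theorem to Kummer quartics, which are given by six tangents to a conic. The new node is found by halving the intersection form on a sublattice of the K3 lattice. The proof uses no discriminant forms, no embedding theorems for lattices, no real structures and no prior classification of codes.
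\end{abstract}

\maketitle

\section*{Introduction}

We work over $\CC$. A quartic surface $Y\subset\PP^3$ is \textbf{nodal} if all its singular points are ordinary double points. The quartics with exactly $\nu$ nodes form the \textbf{Nodal Severi variety} $\sF(4,\nu)\subset\PP^{34}$. We want to know its components, and which of them lie in the closure of which.

The minimal resolution $S$ of $Y$ is a K3 surface. Let $h\in H^2(S,\ZZ)$ be the hyperplane class and let $e_1,\dots,e_\nu$ be the classes of the exceptional curves $E_1,\dots,E_\nu$. We identify a word $c\in\FF_2^\nu$ with its support and put $e_c=\sum_{i\in c}e_i$.

\begin{definition}\label{def:code}
The \textbf{extended code} of $Y$ is
\[
C=\{c\in\FF_2^\nu \mid e_c+\varepsilon h\in 2H^2(S,\ZZ)\text{ for some }\varepsilon\in\{0,1\}\}.
\]
The words with $\varepsilon=0$ form the \textbf{strict code} $K\subset C$. The \textbf{extended Kummer code} $\CK$ has length $16$. It is the space of functions on $\FF_2^4$ spanned by the affine functions and $x_1y_1+x_2y_2$.
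\end{definition}

In \cite{Cat} the codes $K$ and $C$ are called $\mathcal K$ and $\mathcal K''$. Our aim is a new proof of the main theorem on quartics of that monograph, its Theorem~6.

\begin{theorem}[Catanese]\label{main}\leavevmode
\begin{enumerate}
\item[(I)] The quartics in $\sF(4,\nu)$ whose extended code is isomorphic to that of a given one form a smooth connected component of $\sF(4,\nu)$.
\item[(II)] Up to isomorphism, the extended codes of nodal quartics are exactly the shortenings of $\CK$.
\item[(III)] A component $X$ of $\sF(4,\nu)$ lies in the closure of a component $X'$ of $\sF(4,\nu')$ if and only if $\nu\ge\nu'$ and the code of $X'$ is isomorphic to a shortening of the code of $X$.
\end{enumerate}
\end{theorem}

We also recover the two consequences drawn in \cite{Cat}.

\begin{corollary}\label{count}
There are $34$ components in all, distributed as follows.
\[
\begin{array}{c|cccccccc}
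\nu&0,\dots,5&6,7&8,9&10&11,12&13&14,15,16&\ge17\\ \hline
\text{components of }\sF(4,\nu)&1&2&3&5&4&2&1&0
\end{array}
\]
\end{corollary}

\begin{corollary}\label{pi1}
The smooth locus $Y^*$ of a nodal quartic has fundamental group isomorphic to $K$ if $\nu\le15$, and to $\ZZ^4\rtimes\{\pm1\}$ if $\nu=16$.
\end{corollary}

The study of nodal quartics goes back to Kummer, Cayley and Rohn \cite{Rohn}. Codes were brought into the subject by Beauville \cite{Bea}, and Endra\ss\ \cite[Theorem 3.3]{End} listed the codes of quartics by treating the values of $\nu$ in turn. The Torelli theorem turns the question of connectedness into one about lattices, see Urabe \cite{Ura} and Degtyarev and Itenberg \cite[Theorem 2.3.1]{DI}.

The proof in \cite{Cat} solves the lattice problem in three stages. It classifies the possible codes by normal forms. It computes their discriminant groups in order to apply Nikulin's uniqueness theorem for primitive embeddings \cite[Theorem 1.14.4]{Nik}. Finally it uses a Kummer quartic with real nodes to join the two halves of the period domain. The later classification of all quartics with simple singularities by G\"une\c{s} Akta\c{s} \cite{GA} includes the nodal ones, and relies on Nikulin's theory, Miranda--Morrison theory and a computer.

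We keep the passage through periods and replace these three stages by one step, Proposition~\ref{extend}: if $\nu\le15$, the classes $h,e_1,\dots,e_\nu$ can be completed by a further root, in such a way that the new code depends only on the old one. Repeating the step brings any two quartics with the same code to Kummer quartics with the same code, and these lie in one explicit connected family. The only arithmetic theorems used are two textbook facts on unimodular lattices. The list of the codes is not needed for Theorem~\ref{main} and is deduced from it at the end.

Several ideas are borrowed. Proving irreducibility by degenerating to the most singular members is the strategy of Severi and Harris for plane curves \cite{Har}. The description of a Kummer quartic by six tangents to a conic is classical \cite{Hud}. Our halving of the form reverses Construction~A of \cite[Ch.~7]{CS}. The use of $2\times2$ matrices in Section~\ref{basics} comes from the proof of Eichler's criterion, see \cite[\S3]{GHS}, and the count in Lemma~\ref{coset} is a third moment identity in the manner of MacWilliams and Pless \cite[Ch.~7]{HP}. We do not treat the results of \cite{Cat} on surfaces of other degrees.

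\section{Codes and lattices: notation and basics}\label{basics}

\begin{enumerate}
\item A \textbf{code} of length $\nu$ is a subspace $C\subset\FF_2^\nu$, and an isomorphism of codes is a permutation of the coordinates. We write $k=\dim C$, $|c|$ for the weight of a word, $\one$ for the word of weight $\nu$, and $C^\perp$ for the dual code. The \textbf{shortening} of $C$ to a set $I$ of coordinates is $C\cap\FF_2^I$, a code of length $|I|$.

\item A \textbf{root} is a lattice vector of square $-2$, and $U$ is the hyperbolic plane. An odd indefinite unimodular lattice is determined by its signature \cite[Ch.~V]{Ser}. So for signature $(3,3+m)$ with $m\ge1$ it is $U^3\oplus\langle-1\rangle^m$.

\item A vector $\chi$ of a unimodular lattice of signature $(p,q)$ is \textbf{characteristic} if $\chi\cdot x\equiv x^2\pmod 2$ for all $x$. This condition is additive in $x$. It implies $\chi^2\equiv p-q\pmod 8$ \cite[Ch.~V]{Ser}.

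\item Given $v\in U\oplus U$, we can split $U\oplus U$ into two hyperbolic planes of which one is orthogonal to $v$. Indeed, view $U\oplus U$ as the integral $2\times2$ matrices with $x^2=2\det x$. The group $SL_2(\ZZ)\times SL_2(\ZZ)$ acts by isometries and makes $v$ diagonal. The diagonal and the antidiagonal matrices are then the two planes.
\end{enumerate}

\section{Frames in the K3 lattice and their codes}

Let $\Lambda$ be the even unimodular lattice of signature $(3,19)$. We \textbf{orient} it by a continuous choice of orientations of the positive definite $3$-spaces in $\Lambda\otimes\RR$. Reflections in roots preserve the orientation, and $-1$ reverses it.

\begin{definition}
A \textbf{frame} of length $\nu$ is a sequence $(h;e_1,\dots,e_\nu)$ of pairwise orthogonal vectors of $\Lambda$ with $h^2=4$ and $e_i^2=-2$. Its codes $K\subset C$ are given by Definition~\ref{def:code}. It is \textbf{admissible} if $C$ has no word of weight $2$ or $4$. Two frames are \textbf{equivalent} if an orientation preserving isometry of $\Lambda$ maps one sequence to the other.
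\end{definition}

Omitting some of the $e_i$ gives a \textbf{subframe}, whose code is the corresponding shortening.

For a nodal quartic we orient $H^2(S,\ZZ)$ by $(h,\operatorname{Re}\omega,\operatorname{Im}\omega)$, where $\omega$ is a nonzero holomorphic $2$-form, and we identify it with $\Lambda$ respecting orientations. A quartic with numbered nodes thus has a frame, well defined up to equivalence.

Given a frame, let $M$ be the primitive hull of its span and let $T=M^\perp$. A bar denotes the image in $\Lambda/2\Lambda$, which is a symplectic space of dimension $22$ over $\FF_2$. Let $W\subset\Lambda/2\Lambda$ be the span of $\bar h,\bar e_1,\dots,\bar e_\nu$.

\begin{lemma}\label{elementary}\leavevmode
\begin{enumerate}
\item[(a)] $M$ consists of the vectors $\frac12(\sum a_ie_i+bh)$, with $a_i,b\in\ZZ$, which lie in $\Lambda$.
\item[(b)] $C\subset C^\perp$, and $\varepsilon\equiv|c|/2\pmod 2$ for $c\in C$. So $K$ consists of the words of weight divisible by $4$, and it has codimension at most $1$ in $C$.
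\item[(c)] \emph{(Beauville's inequality)} $k\ge\nu-10$, with equality if and only if $W=W^\perp$.
\item[(d)] $\bar T=\bar M^\perp$ and $W^\perp=W+\bar T$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\Lambda$ is even, $h$ is primitive. Taking products with the frame shows that any $x\in M$ is $\frac12\sum a_ie_i+\frac14b'h$ with integers $a_i,b'$. Then $\frac12b'h\in\Lambda$, so $b'$ is even. This is (a).

The vectors $\frac12(e_c+\varepsilon h)$ have even squares $\varepsilon-|c|/2$ and integral products $\varepsilon\varepsilon'-|c\cap c'|/2$. This gives (b). The space $W$ is isotropic of dimension $\nu+1-k$, which gives (c).

Clearly $\bar T\subset\bar M^\perp$. Both have dimension $21-\nu$, because $M$ and $T$ are primitive. If the vector in (a) has even product with every $e_i$, then the $a_i$ are even, and hence so is $b$. Thus $\bar M\cap W^\perp=W$, and (d) follows by taking orthogonal complements.
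\end{proof}

We call a frame \textbf{tight} if $k=\nu-10$. This is a property of its code.

\section{Code shortenings, smoothings and periods}

The two results of this section are known \cite{BW,Ura,DI}. We include their proofs for completeness.

\begin{lemma}\label{smoothing}
$\sF(4,\nu)$ is smooth of codimension $\nu$. The quartics near $Y\in\sF(4,\nu)$ are nodal, and their frames are equivalent to subframes of the frame of $Y$. Every subframe occurs arbitrarily near $Y$.
\end{lemma}

\begin{proof}
The partial derivatives of the equation of $Y$ cut out the nodes as a reduced scheme, so $|3h-\sum e_i|$ has no base points. Hence $4h-\sum e_i$ is nef and big, and its $H^1$ vanishes by the Kodaira--Ramanujam theorem. Therefore $H^0(S,4h)\to\bigoplus H^0(\hol_{E_i})$ is onto: the nodes impose independent conditions on quartics.

By the Morse lemma with parameters, a quartic near $Y$ has local equation $xy+z^2=t_i$ near the $i$-th node, and $dt_i$ is a nonzero multiple of evaluation at that node. So $t_1,\dots,t_\nu$ are part of a system of local coordinates on $\PP^{34}$. A nearby quartic has a node for each $i$ in $I=\{i\mid t_i=0\}$ and is otherwise smooth. After the base change $t_i=s_i^2$ the family has a simultaneous resolution \cite{Ati}. It exhibits the resolved quartic, with its exceptional curves, as a deformation of $(S;E_i,\ i\in I)$. So its frame is $(h;e_i,\ i\in I)$.
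\end{proof}

We use the following standard theorems on K3 surfaces. See \cite{Huy} for the first two and \cite{SD,Ura} for the third.

\begin{itemize}
\item \emph{Surjectivity of the period map.} Every $[\omega]\in\PP(\Lambda\otimes\CC)$ with $\omega^2=0$ and $\omega\cdot\bar\omega>0$ is the period of a K3 surface $S$, for some isometry $H^2(S,\ZZ)\cong\Lambda$. Then $\Pic S=\omega^\perp\cap\Lambda$. A class in $\Pic S$ of positive square can be made nef by a sign change and reflections in roots of $\Pic S$.
\item \emph{Torelli theorems.} Two pairs $(S,h)$, with $h$ nef and big, are isomorphic if there is a Hodge isometry matching the classes $h$. The period map of the Kuranishi family of $S$ is a local isomorphism.
\item \emph{Saint-Donat's theorem.} Let $h$ be nef with $h^2=4$. Then $|h|$ is base point free and maps $S$ birationally onto a quartic with only rational double points if and only if no $x\in\Pic S$ has $x^2=0$ and $x\cdot h=2$. The classes of the contracted curves then form a basis of the root system of $h^\perp\cap\Pic S$.
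\end{itemize}

\begin{proposition}\label{periods}\leavevmode
\begin{enumerate}
\item[(a)] The frame of a nodal quartic is admissible.
\item[(b)] Every admissible frame is the frame of a nodal quartic containing no line.
\item[(c)] Nodal quartics with equivalent frames lie in the same connected component of $\sF(4,\nu)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix a frame. Call $x\in\Lambda$ \emph{forbidden} if it is a root orthogonal to $h$ other than the $\pm e_i$, or if $x^2=0$ and $x\cdot h=2$. By Lemma~\ref{elementary}(a), the forbidden vectors in $M$ are the vectors of the forms
\[
\tfrac12(\pm e_i\pm e_j\pm e_l\pm e_m)\qquad\text{and}\qquad\tfrac12(h\pm e_i\pm e_j)
\]
that lie in $\Lambda$, where the indices are distinct. So the frame is admissible exactly when $M$ has no forbidden vector. Saint-Donat's theorem now gives (a).

Let the frame be admissible. Let $\Omega$ be the set of $[\omega]\in\PP(T\otimes\CC)$ with $\omega^2=0$, $\omega\cdot\bar\omega>0$ and $(h,\operatorname{Re}\omega,\operatorname{Im}\omega)$ positively oriented. This is the space of positive definite $2$-planes in $T\otimes\RR$, a connected complex manifold. A forbidden $x$ is not in $M$, so $x^\perp$ cuts a proper analytic subset of $\Omega$. These subsets are locally finite, because the projection of $x$ to $h^\perp$ lies in $\frac12\Lambda$ and has square $-2$ or $-1$. Hence their complement $\Omega^\circ$ is open and connected.

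Each $\omega\in\Omega^\circ$ is the period of a K3 surface on which $h$ is nef, and $|h|$ maps it onto a nodal quartic $Y_\omega$ whose exceptional classes are the $e_i$ up to sign. Reflections in the $e_i$ correct the signs, so $Y_\omega$ has the given frame. For very general $\omega$ the Picard group is $M$. Then all curves have even degree, which proves (b).

By the Torelli theorem, every quartic with the given frame is projectively equivalent to some $Y_\omega$, and $\omega$ determines $Y_\omega$ up to projectivities. As $PGL_4$ is connected, $\omega$ determines a component of $\sF(4,\nu)$. Over a small open set of $\Omega^\circ$ the K3 surfaces fit into a family, by the local Torelli theorem. The four sections of $h$ extend over this family, since $H^1(S,h)=0$, so the $Y_\omega$ can be chosen to vary continuously. The component is therefore locally constant on $\Omega^\circ$, hence constant. This proves (c).
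\end{proof}

\section{Adding one node}

\subsection{Halving the intersection form}

Given a frame, choose a Lagrangian subspace $W'\supset W$ of $\Lambda/2\Lambda$. Its preimage $\Lambda'$ has index $2^{11}$ in $\Lambda$, and all products in $\Lambda'$ are even. So
\[
x*y:=\tfrac12\,x\cdot y
\]
is an integral form on $\Lambda'$, with determinant $\pm(2^{11})^2/2^{22}=\pm1$. Since $e_i*e_i=-1$, the $e_i$ split off:
\begin{equation}\label{split}
(\Lambda',*)=\ZZ e_1\oplus\dots\oplus\ZZ e_\nu\oplus N .
\end{equation}
Here $N$ is unimodular of signature $(3,19-\nu)$ and contains $h$, with $h*h=2$.

\begin{lemma}\label{root}
Let $\nu\le15$, and let $t\in T$ satisfy $t^2\equiv-2\pmod{16}$. Then $T$ contains a root $e\equiv t\pmod{2\Lambda}$.
\end{lemma}

\begin{proof}
The space $W+\FF_2\bar t$ is isotropic, so we may choose $W'$ to contain $\bar t$. Then $t\in N$ and $t*t\equiv-1\pmod 8$. So $N$ is odd, and $N\cong U^3\oplus\langle-1\rangle^{16-\nu}$.

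Two applications of item (4) of Section~\ref{basics} give a copy of $U\oplus U$ in $U^3$ orthogonal to $h$. A third gives a hyperbolic plane orthogonal to both $h$ and $t$. Let $f,g$ be a basis of it with $f*f=g*g=0$ and $f*g=1$. For $m\in\ZZ$ the vector $e=t+2f+2mg$ lies in $T$, and $e*e=t*t+8m$. Choose $m$ so that $e*e=-1$.
\end{proof}

For a tight frame there is no choice: $W'=W$. Then $T\subset\Lambda'$ by Lemma~\ref{elementary}(d), so $T$ is the orthogonal complement of $h$ in $N$.

\begin{lemma}\label{signature}
Let the frame be tight, $t\in T$ and $\delta\in\{0,1\}$. Then
\[
\chi=t+\delta h+e_1+\dots+e_\nu
\]
is characteristic in $(\Lambda',*)$ if and only if $\chi\in2\Lambda$. In that case
\[
t*t+2\delta\equiv\nu\pmod 8 .
\]
\end{lemma}

\begin{proof}
The lattice $\Lambda'$ is generated by $h$, the $e_i$ and $2\Lambda$. The congruence $\chi*x\equiv x*x\pmod 2$ holds for $x=h$ and $x=e_i$. For $x=2\lambda$ it says that $\chi\cdot\lambda$ is even. This proves the first claim. The second is the congruence $\chi*\chi\equiv3-19\pmod 8$.
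\end{proof}

As a first application we recover the weights of the code, which were determined by Gallarati (see \cite[\S3]{End}).

\begin{lemma}\label{weights}
The code of an admissible frame has no word of weight $12$ or $14$.
\end{lemma}

\begin{proof}
Passing to the subframe on the support of the word, we may assume that $\nu\in\{12,14\}$ and $\one\in C$. Every word other than $0,\one$ then has weight between $6$ and $\nu-6$.

If $\nu=12$, this gives $K=\{0,\one\}$, so $k\le2$. If $\nu=14$, all nonzero words of $K$ have weight $8$. Each coordinate is nonzero on at most half of $K$, so $8(|K|-1)\le7|K|$. Hence $|K|\le8$ and $k\le4$.

In both cases the frame is tight, by Lemma~\ref{elementary}(c). Lemma~\ref{signature} with $t=0$ gives $\nu\equiv0$ or $2\pmod 8$, a contradiction.
\end{proof}

\subsection{Choosing the new code}

\begin{lemma}\label{coset}
Let $C$ be the code of a tight admissible frame with $\nu\le14$. Then some $u\in C^\perp$ has odd weight and is such that $u+C$ has no word of weight $1$, $3$ or $\nu$.
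\end{lemma}

\begin{proof}
We have $\dim C^\perp=10$ and $k\le4$. Moreover $\one\notin C$: for $\nu=10$ because $k=0$, and otherwise by parity and Lemma~\ref{weights}. So $C^\perp$ has $512$ words of odd weight.

Let $b$ be the number of words of weight $1$ or $3$ in $C^\perp$. Since $C\subset C^\perp$, at most $2^k(b+1)$ choices of $u$ are excluded. A word of weight $1$ or $3$ is a sum $\{i\}+\{j\}+\{l\}$ for at least six ordered triples $(i,j,l)$. By orthogonality of characters, the number of triples whose sum lies in $C^\perp$ is
\[
2^{-k}\sum_{c\in C}\Big(\sum_i(-1)^{c_i}\Big)^3=2^{-k}\sum_{c\in C}(\nu-2|c|)^3 .
\]
For each of the at most $15$ nonzero words we have $\nu-2|c|\le2$. Therefore
\[
2^k(b+1)\le\tfrac16\,(14^3+15\cdot2^3)+16<494<512 .\qedhere
\]
\end{proof}

\begin{proposition}\label{extend}
Let $C$ be the code of an admissible frame of length $\nu\le15$. There is a code $C^+$ of length $\nu+1$ such that \emph{every} frame with code $C$ extends to an admissible frame $(h;e_1,\dots,e_\nu,e)$ with code $C^+$.
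\end{proposition}

\begin{proof}
\textbf{Case 1: $k>\nu-10$.} Let $C^+=C\oplus0$, and take any frame with code $C$. The symplectic space $W^\perp/W$ is nonzero, and $T$ maps onto it by Lemma~\ref{elementary}(d). So there are $a,a'\in T$ with $a\cdot a'$ odd. One of $a,a',a+a'$ has square $\equiv2\pmod4$. Call it $t$ and let $w$ be another of the three, so that $t\cdot w$ is odd. We have
\[
(t+2nw)^2=t^2+4n\,(t\cdot w+nw^2),
\]
and $n(t\cdot w+nw^2)$ takes all values modulo $4$ for $n=0,1,2,3$. So we may assume that $t^2\equiv-2\pmod{16}$.

Let $e$ be the root given by Lemma~\ref{root}. Since $e\cdot w$ is odd and $\bar w\in W^\perp$, we have $\bar e\notin W$. So the new code is $C^+$.

\smallskip
\textbf{Case 2: $k=\nu-10$.} If $\nu\le14$, choose $u$ as in Lemma~\ref{coset}. If $\nu=15$, take $u=\one$; the weights in $C$ are then at most $10$ by Lemma~\ref{weights}. In either case $u\in C^\perp$, and all weights in $u+C$ are odd and at least $5$. So the code $C^+$ spanned by $C\oplus0$ and $(u,1)$ has no word of weight $2$ or $4$.

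Choose $\delta\in\{0,1\}$ with $|u|-2\delta\equiv3\pmod4$. Take any frame with code $C$ and put $v=e_u+\delta h$. By Lemma~\ref{root}, it suffices to find $t\in T$ with
\[
t\equiv v\pmod{2\Lambda}\qquad\text{and}\qquad t*t\equiv-1\pmod 8,
\]
because adjoining a root congruent to $v$ produces the code $C^+$.

As $u\in C^\perp$, Lemma~\ref{elementary}(a) shows that $v$ has even product with all of $M$. By Lemma~\ref{elementary}(d) there is $t\in T$ with $t-v\in2\Lambda$. Then $t^2+v^2=(t-v)^2\equiv0\pmod8$, so
\[
t*t\equiv|u|-2\delta\equiv-1\pmod4 .
\]

If $\nu=15$, then $\delta=0$ and $t+\sum e_i\in2\Lambda$. Lemma~\ref{signature} gives $t*t\equiv15\pmod8$, as required.

If $\nu\le14$, we claim that $t*w+w*w$ is odd for some $w\in T$. Replacing $t$ by $t+2w$ changes $t*t$ by $4$ modulo $8$, so one of these two vectors is then the required one.

Suppose the claim is false. Then the homomorphism $N\to\FF_2$ given by $x\mapsto t*x+x*x$ vanishes on $T$. Now $T$ is the kernel of $x\mapsto h*x$, which maps $N$ onto $\ZZ$ because $N$ is unimodular and $h$ is primitive. So the homomorphism is $x\mapsto\delta'h*x$ for some $\delta'\in\{0,1\}$, that is, $t+\delta'h$ is characteristic in $N$. By \eqref{split} and Lemma~\ref{signature}, $t+\delta'h+\sum e_i\in2\Lambda$. This means that $u+\one\in C$, contrary to the choice of $u$.
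\end{proof}

\section{Kummer quartics and the extended Kummer code}

\begin{proposition}\label{kummer}
Quartics with $16$ nodes exist. The code of an admissible frame of length $16$ is isomorphic to $\CK$, and two such frames with the same code are equivalent.
\end{proposition}

\begin{proof}
\textbf{Step 1: a connected family.} Fix a smooth conic $Q=0$ in $\PP^2$ and identify it with $\PP^1$. Choose pairwise non-proportional binary linear forms $m_1,\dots,m_6$, and a ternary cubic $B$ whose restriction to the conic is $m_1\cdots m_6$. These data form an affine bundle over a Zariski open subset of $\CC^{12}$, hence a connected space. Let $\ell_i$ be the linear form restricting to $m_i^2$. Define $G$ by $B^2-QG=\ell_1\cdots\ell_6$ and consider
\begin{equation}\label{quartic}
Y:\quad Qw^2+2Bw+G=0 .
\end{equation}
The point $P_0=(0:0:0:1)$ is a node of $Y$. The lines $\ell_i=0$ are distinct tangents to the conic, so no three are concurrent and no two meet on the conic. Thus the sextic $\Delta=B^2-QG$ is smooth where it meets the conic, and so $Q,B,G$ have no common zero. Projection from $P_0$ therefore identifies the blow-up of $Y$ at $P_0$ with the double plane $z^2=\Delta$, where $z=Qw+B$.

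So $Y$ has $16$ nodes: $P_0$, and a node $P_{ij}$ over each point $\ell_i=\ell_j=0$. With this labelling all members of the family have equivalent frames, by connectedness and Lemma~\ref{smoothing}.

\smallskip
\textbf{Step 2: every admissible frame of length $16$ occurs.} By Proposition~\ref{periods}(b) the frame belongs to a quartic without lines. Put any one of its nodes at $P_0$ and write the equation as in \eqref{quartic}. Since no line of $Y$ passes through $P_0$, the forms $Q,B,G$ have no common zero, and the blow-up is again the double plane $z^2=\Delta$. Hence $\Delta$ is a reduced sextic with exactly $15$ nodes. By the genus formula it has six components, so $\Delta=\ell_1\cdots\ell_6$ with linear forms $\ell_i$, which we may number as we please.

The exceptional curve over $P_0$ lies in the smooth locus of the double plane and maps onto the conic. So no two of the lines meet on the conic. There $\Delta$ restricts to $B^2$, so each $\ell_i$ restricts to a square $m_i^2$. After a possible change of sign of $m_1$, the cubic $B$ restricts to $m_1\cdots m_6$. Thus $Y$ belongs to the family.

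\smallskip
\textbf{Step 3: the code.} The pull-back to $S$ of the line $\ell_i=0$ has class $h-e_0$, and it is twice a curve plus $\sum_{j\ne i}E_{ij}$. So $C$ contains the six words
\[
\tau_i=\{P_0\}\cup\{P_{ij}\mid j\ne i\}.
\]
Let $V\cong\FF_2^4$ be the space of even subsets of $\{1,\dots,6\}$ modulo complementation. Identify $P_0$ with $\emptyset$ and $P_{ij}$ with $\{i,j\}$. Then $\tau_i(x)=1+x_i+|x|/2$ is a quadratic function on $V$ with the nondegenerate polar form $|x\cap y|\bmod 2$. The sums of an even number of the $\tau_i$ are all the linear forms on $V$, so these lie in $K$.

Let $c\in K$. For each linear form $l$ the word $c+l$ has weight $0$, $8$ or $16$, by Lemma~\ref{weights}. The Fourier coefficients $16-2|c+l|$ of $(-1)^c$ cannot all vanish, so some $c+l$ is constant. Hence $K$ consists of affine functions. Since $\dim K\ge k-1\ge5$, it contains all of them, and $C=K+\FF_2\tau_1$. In a symplectic basis of $V$ this is $\CK$.

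Explicitly, $C$ consists of the words $\tau_A=\sum_{i\in A}\tau_i$ and $\one+\tau_A$, where $A\subset\{1,\dots,6\}$ is taken up to complementation. The word $\tau_A$ contains $P_0$ when $|A|$ is odd, and it contains $P_{ij}$ when exactly one of $i,j$ lies in $A$. Its weight is $0,6,8,10$ for $|A|=0,1,2,3$. In particular, the $\tau_i$ are the only words of weight $6$ containing $P_0$.

\smallskip
\textbf{Step 4: equivalence.} Take two admissible frames with the same code $C\subset\FF_2^{16}$. Use the same coordinate as $P_0$ for both, and number the six words of weight $6$ containing it as $\tau_1,\dots,\tau_6$. Number the six lines accordingly for each of the two quartics. Then $P_{ij}$ is the same coordinate for both, namely the second element of $\tau_i\cap\tau_j$. So the frames are equivalent by Step~1.
\end{proof}

\section{Proof of Theorem \ref{main}}

An admissible frame has length at most $16$. Otherwise Proposition~\ref{kummer} would make any $16$ coordinates the support of a word, and two such words would add up to a word of weight $2$.

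Take two admissible frames with the same code. Applying Proposition~\ref{extend} repeatedly, we extend them to admissible frames of length $16$ with the same code. By Proposition~\ref{kummer} the extended frames are equivalent, and their code is isomorphic to $\CK$. Forgetting the added roots, we obtain:
\begin{quote}
$(\ast)$ \emph{The code of an admissible frame is isomorphic to a shortening of $\CK$, and it determines the frame up to equivalence.}
\end{quote}

(I) By Lemma~\ref{smoothing}, $\sF(4,\nu)$ is smooth and the isomorphism class of the code is constant on each connected component. If two quartics have isomorphic codes, number their nodes so that the codes are equal. By $(\ast)$ and Proposition~\ref{periods}(a),(c), the quartics lie in the same component.

(II) Every code that occurs is a shortening of $\CK$, by $(\ast)$. Every shortening occurs near a quartic with $16$ nodes, by Lemma~\ref{smoothing}.

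(III) If a point of $X$ lies in the closure of $X'$, then the code of $X'$ is a shortening of the code of $X$, by Lemma~\ref{smoothing}. Conversely, suppose that it is such a shortening. By the same lemma, every $Y\in X$ is a limit of quartics with the code of $X'$, and these lie in $X'$ by (I). \qed

\section{The list of the components and their fundamental groups}

\begin{proof}[Proof of Corollary \ref{count}]
We count the shortenings of $\CK$ up to isomorphism. For $\nu\le15$ we may take $P_0$ among the omitted nodes, by Step~2 above. The other omitted nodes $P_{ij}$ are the edges of a graph $\Gamma$ on $\{1,\dots,6\}$ with $15-\nu$ edges. So there is a single shortening for each $\nu\ge14$.

Let $\nu\le13$ and let $n$ be the size of the support of $C$. Then $n\le\nu\le10+k$, and the weights of the words add up to $2^{k-1}n$. Put $r=\dim K$. The nonzero words of $K$ have weight $8$, so the same count shows that the support of $K$ has size $16-2^{4-r}$. Hence $r\le2$.

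If $C\ne K$, let $b$ of the $2^r$ words of $C\setminus K$ have weight $10$; the others have weight $6$. Then $n=14+(b-2)2^{2-r}$, so $b\le1$. There are thus three possibilities with $C=K$ and six with $C\ne K$. In each of them, two codes of the same length are related by a linear isomorphism preserving weights. They are therefore isomorphic, by the equivalence theorem of MacWilliams \cite[\S7.9]{HP}.

These are the last nine rows of the table below. Exponents count the words of a given weight, and the labels are those of \cite{Cat}.
\[
\begin{array}{c|c|l|l|l}
\text{label}&k&\text{nonzero weights}&\nu&\text{edges of }\Gamma\\ \hline
(0)&6&6^{16}\,8^{30}\,10^{16}\,16&16&\\
(00)&5&6^{10}\,8^{15}\,10^{6}&15&\text{none}\\
(\mathrm i)&4&6^{6}\,8^{7}\,10^{2}&14&12\\ \hline
(2)&3&6^{3}\,8^{3}\,10&13&12,\ 13\\
(1)&3&6^{4}\,8^{3}&12,13&12,\ 34\\
(\mathrm{II})&2&8^{3}&12&12,\ 13,\ 23\\
(\text{III-1})&2&6\ \,8\ \,10&12&12,\ 13,\ 14\\
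(\text{III-2})&2&6^{2}\,8&10,11,12&12,\ 23,\ 34\\
(\mathrm a)&1&8&8,\dots,11&12,\ 13,\ 23,\ 45\\
(\mathrm b)&1&6&6,\dots,11&12,\ 23,\ 34,\ 45\\
(\mathrm c)&1&10&10,11&12,\ 13,\ 14,\ 15\\
(\mathrm d)&0&\text{none}&0,\dots,10&12,\ 23,\ 34,\ 45,\ 15
\end{array}
\]
It remains to see that all of them occur. By Step~3, the shortening given by $\Gamma$ consists of two kinds of words:
\begin{itemize}
\item the $\tau_A$ with $|A|$ even such that no edge joins $A$ to its complement;
\item the $\one+\tau_A$ with $|A|$ odd such that every edge joins $A$ to its complement.
\end{itemize}
So the graph in the last column realizes the largest $\nu$ of its row. The smaller values are obtained by omitting coordinates outside the support. The table has $34$ entries for $\nu$, distributed as stated.
\end{proof}

\begin{proof}[Proof of Corollary \ref{pi1}]
A quartic with $16$ nodes is the quotient of a complex torus by $\pm1$ \cite{NikK}. So the fundamental group of its smooth locus is the group $\ZZ^4\rtimes\{\pm1\}$ of transformations $x\mapsto\pm x+\lambda$ of $\RR^4$.

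Let $\nu\le15$. By Theorem~\ref{main} and the proof of Lemma~\ref{smoothing}, $Y^*$ is diffeomorphic to that smooth locus with $16-\nu$ exceptional curves put back. Putting back a curve kills the corresponding point reflection, which we may take to be $x\mapsto-x$. So $\pi_1(Y^*)$ is a quotient of $(\ZZ/2)^4$, and it is dual to $H^1(Y^*,\FF_2)$. By the Gysin sequence, this last group is the kernel of $\FF_2^\nu\to H^2(S,\FF_2)$, $c\mapsto e_c$, which is $K$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ati} M.~F. Atiyah, \emph{On analytic surfaces with double points}, Proc. Roy. Soc. London Ser. A 247 (1958), 237--244.

\bibitem{Bea} A. Beauville, \emph{Sur le nombre maximum de points doubles d'une surface dans $\PP^3$ $(\mu(5)=31)$}, Journ\'ees de G\'eom\'etrie Alg\'ebrique d'Angers 1979, Sijthoff \& Noordhoff, 1980, 207--215.

\bibitem{BW} D. Burns and J. Wahl, \emph{Local contributions to global deformations of surfaces}, Invent. Math. 26 (1974), 67--88.

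\bibitem{Cat} F. Catanese, in collaboration with Y. Cho, S. Coughlan, D. Frapporti, M. Kiermaier and A. Verra, with appendices by M. Kiermaier and S. Kurz, \emph{Varieties of nodal surfaces, coding theory and discriminants of cubic hypersurfaces}, arXiv:2206.05492.

\bibitem{CS} J.~H. Conway and N.~J.~A. Sloane, \emph{Sphere packings, lattices and groups}, 3rd ed., Springer, 1999.

\bibitem{DI} A. Degtyarev and I. Itenberg, \emph{On real determinantal quartics}, arXiv:1007.3028.

\bibitem{End} S. Endra\ss, \emph{On the divisor class group of double solids}, Manuscripta Math. 99 (1999), 341--358.

\bibitem{GHS} V. Gritsenko, K. Hulek and G.~K. Sankaran, \emph{Abelianisation of orthogonal groups and the fundamental group of modular varieties}, J. Algebra 322 (2009), 463--478.

\bibitem{GA} \c{C}. G\"une\c{s} Akta\c{s}, \emph{Deformation classification of quartic surfaces with simple singularities}, arXiv:2304.05742.

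\bibitem{Har} J. Harris, \emph{On the Severi problem}, Invent. Math. 84 (1986), 445--461.

\bibitem{Hud} R.~W.~H.~T. Hudson, \emph{Kummer's quartic surface}, Cambridge University Press, 1905.

\bibitem{HP} W.~C. Huffman and V. Pless, \emph{Fundamentals of error-correcting codes}, Cambridge University Press, 2003.

\bibitem{Huy} D. Huybrechts, \emph{Lectures on K3 surfaces}, Cambridge University Press, 2016.

\bibitem{NikK} V.~V. Nikulin, \emph{On Kummer surfaces}, Math. USSR Izv. 9 (1975), 261--275.

\bibitem{Nik} V.~V. Nikulin, \emph{Integral symmetric bilinear forms and some of their applications}, Math. USSR Izv. 14 (1980), 103--167.

\bibitem{Rohn} K. Rohn, \emph{Die Fl\"achen vierter Ordnung hinsichtlich ihrer Knotenpunkte und ihrer Gestaltung}, Math. Ann. 29 (1887).

\bibitem{SD} B. Saint-Donat, \emph{Projective models of K3 surfaces}, Amer. J. Math. 96 (1974), 602--639.

\bibitem{Ser} J.-P. Serre, \emph{A course in arithmetic}, Springer, 1973.

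\bibitem{Ura} T. Urabe, \emph{Elementary transformations of Dynkin graphs and singularities on quartic surfaces}, Invent. Math. 87 (1987), 549--572.

\end{thebibliography}

\end{document}
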